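\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{flushleft}
\textbf{\Large Monotone Lagrangians and Fano polytopes: a proof without cycles}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} A construction of Mironov and Panov turns a Delzant polytope $P$ into a closed Lagrangian $L\subset\C^n$. Oganesyan showed that $L$ is monotone exactly when $P$ is Fano. We give a short proof of his theorem. The $1$-form that measures the failure of monotonicity has constant coefficients on $L$. If it is exact, then it vanishes at a maximum of its primitive, and hence everywhere. No information about the homology of $L$ is needed.

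\section{Introduction}

A Lagrangian submanifold of $\C^n$ is monotone if its area class is a positive multiple of its Maslov class. Toric topology supplies many closed Lagrangians. Mironov \cite{M} built Lagrangian immersions from intersections of real quadrics $\cR$, and Mironov and Panov \cite{MP} showed that the embedded ones correspond to Delzant polytopes. This raises a question:
\begin{center}
\emph{Which Delzant polytopes give monotone Lagrangians?}
\end{center}
The closest earlier results are the following.

\smallskip
\noindent - Mironov \cite{M} found the Lagrangian angle of these submanifolds. Konno \cite[Theorem 2.3]{K} has the same calculation for abelian group actions on Calabi--Yau manifolds.

\noindent - Oganesyan \cite[Theorem 1.1]{O1} answered the question. His proof obtains generators of $H_1(L,\R)$ from the transfer map of a finite covering and the K\"unneth formula. It integrates the area and Maslov forms over these generators, and compares them with loops coming from a fibration of $L$ over a torus.

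\noindent - A version for simply connected $\cR$ is proved in \cite[Theorem 4.1]{O2}. The criterion is used again in \cite{OS,O3}.

\smallskip
Our aim is a simpler proof of the full statement. The terms are defined in Sections 2 and 3.

\begin{theorem}[Oganesyan]\label{main}
For an irredundant Delzant polytope $P$, the associated Lagrangian $L\subset\C^n$ is monotone if and only if $P$ is Fano.
\end{theorem}

The simplification comes from two steps. First, we use the rotation-invariant primitive of the symplectic form, whose restriction to $L$ has constant coefficients. This proves one implication pointwise. Second, we get the other implication by looking at a single critical point of a function. The covering argument, the generators, the fibration and the integrals of \cite{O1} all become unnecessary.

Two ingredients are taken from earlier work, and both are reproved below in a few lines. They are Mironov's formula for the angle and Oganesyan's linear form of the Fano condition (\cite[Section 5]{O1}, \cite[Lemma 4.4]{O3}).

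Since the argument is pointwise, it gives slightly more. Let $H$ be the mean curvature vector of $L$, and let $z^\perp$ be the normal part of the position vector.

\begin{theorem}\label{shrink}
In the setting of Theorem \ref{main}, $L$ is monotone if and only if it is a self-shrinker, that is, $z^\perp+cH=0$ for some $c>0$.
\end{theorem}

For a single quadric, the self-shrinker equation is due to Lee and Wang \cite{LW}. It is well known that Lagrangian self-shrinkers are monotone.

\section{Preliminary definitions and results}

We equip $\C^n$ with the forms
\[
\omega=\sum_j dx_j\wedge dy_j,\qquad
\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)=\frac12\operatorname{Im}\sum_j\bar z_j\,dz_j .
\]
Let $L\subset\C^n$ be a Lagrangian submanifold. The \emph{area} of a loop $\alpha$ in $L$ is $\int_\alpha\lambda$. The primitive $\sum x_j\,dy_j$ used in \cite{O1} differs from $\lambda$ by an exact form, so it gives the same areas.

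An orthonormal basis of $T_zL$ is a unitary basis of $\C^n$. Its determinant $e^{i\beta(z)}$ is independent of the basis up to sign. This defines the \emph{Lagrangian angle} $\beta:L\to\R/\pi\Z$ and a closed $1$-form $d\beta$. The \emph{Maslov class} is $\mu(\alpha)=\frac1\pi\int_\alpha d\beta$, as in \cite{A}. The classical identity
\begin{equation}\label{H}
d\beta=\omega(\,\cdot\,,H)|_{TL}
\end{equation}
(see \cite{HL,Mo}) shows that this agrees with the definition by mean curvature in \cite{O1}. There, as here, the sign is such that a counterclockwise circle in $\C$ has $\mu=2$.

\medskip
\noindent\textbf{Definition.} $L$ is \emph{monotone} if there is $\kappa>0$ such that $\int_\alpha\lambda=\kappa\,\mu(\alpha)$ for every loop $\alpha$ in $L$.

\medskip
Write $\kappa=\pi c/2$, and recall that a $1$-form is exact if and only if its integrals over all loops vanish. We obtain the standard reformulation (compare \cite{N}):
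\begin{equation}\label{mon}
L\text{ is monotone}\iff \eta_c:=2\lambda|_L-c\,d\beta\ \text{ is exact for some }c>0.
\end{equation}

\section{Polytopes, quadrics and Lagrangians}

Consider a bounded polytope of dimension $k\geqslant1$,
\[
P=\{x\in\R^k:\ \langle a_j,x\rangle+b_j\geqslant0,\quad j=1,\dots,n\}.
\]
It is \emph{irredundant} if no inequality can be dropped. It is \emph{Delzant} if the $a_j$ generate a lattice and, at each vertex, the $a_j$ whose inequalities become equalities form a basis of that lattice. We choose coordinates in which the lattice is $\Z^k$. When both conditions hold, the $a_j$ are exactly the primitive inward normals of the facets.

\medskip
\noindent\textbf{Definition.} An irredundant Delzant polytope is \emph{Fano} if, after a translation, $b_1=\dots=b_n=c$ for some $c$.

\medskip
Translations must be allowed here, because they do not change the Lagrangian defined below. The constant $c$ is necessarily positive. Otherwise the translated polytope would be mapped into itself by $x\mapsto2x$, and so would be unbounded.

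Let $A$ be the matrix with columns $a_j$, and put
\[
V=\ker A\subset\R^n,\qquad b=(b_1,\dots,b_n),\qquad \one=(1,\dots,1).
\]
Translating $P$ adds to $b$ an arbitrary element of $\operatorname{im}A^T=V^\perp$. Therefore
\begin{equation}\label{fano}
P\text{ is Fano}\iff b-c\one\perp V\ \text{ for some }c>0.
\end{equation}

From now on, products and exponentials of vectors are taken coordinatewise. Define
\begin{gather*}
\cR=\{u\in\R^n:\ \langle u^2,v\rangle=\langle b,v\rangle\ \text{ for all }v\in V\},\\
F:\cR\times V\to\C^n,\qquad F(u,\theta)=e^{i\theta}u,\qquad L=F(\cR\times V).
\end{gather*}
This $L$ is the \emph{Lagrangian associated with $P$}. In the notation of \cite{O1}, the rows of $\Gamma$ are a basis of $V$, $\delta=\Gamma b$ and $\theta=\pi\Gamma^T\varphi$. We quote only the fact that the construction makes sense, which Theorem \ref{main} presupposes.

\begin{theorem}[\cite{M}; {\cite[Sections 2--4]{MP}}]\label{constr}
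Let $P$ be Delzant. Then the $n-k$ quadrics given by a basis of $V$ cut out $\cR$ transversally, $L$ is a closed embedded Lagrangian submanifold, and $F:\cR\times V\to L$ is a local diffeomorphism.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We pull back the two terms of $\eta_c$ by $F$.

\medskip
\noindent\emph{The area form.} For $z_j=u_je^{i\theta_j}$ we have $\operatorname{Im}(\bar z_j\,dz_j)=u_j^2\,d\theta_j$. Since $d\theta$ takes values in $V$, the equations of $\cR$ give
\[
F^*(2\lambda)=\langle u^2,d\theta\rangle=\langle b,d\theta\rangle .
\]

\noindent\emph{The Maslov form.} For $\xi\in T_u\cR$ and $v\in V$ we have $dF(\xi,v)=e^{i\theta}(\xi+iuv)$. The vectors $2uv$ are the gradients of the quadrics, so they fill the normal space $N_u$ of $\cR$ in $\R^n$. Hence
\[
T_{F(u,\theta)}L=e^{i\theta}\,(T_u\cR\oplus iN_u).
\]
Orthonormal bases of $T_u\cR$ and $N_u$ together form a real orthogonal matrix. The corresponding basis of $T_{F(u,\theta)}L$ thus has determinant $\pm\, i^{\,n-k}e^{i(\theta_1+\dots+\theta_n)}$, and so $F^*d\beta=\langle\one,d\theta\rangle$.

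\medskip
Subtracting, we get
\begin{equation}\label{key}
F^*\eta_c=\langle b-c\one,\,d\theta\rangle .
\end{equation}

Suppose that $P$ is Fano, and take $c>0$ as in \eqref{fano}. Then $F^*\eta_c=0$. Since $F$ is a local diffeomorphism onto $L$, we have $\eta_c=0$. By \eqref{mon}, $L$ is monotone.

Conversely, suppose that $L$ is monotone, so that $\eta_c=df$ for some $c>0$ and some function $f$ on $L$. Since $L$ is closed, $f$ has a maximum at some point $F(u,\theta)$, and $\eta_c$ vanishes there. Evaluating \eqref{key} at $(u,\theta)$ on the tangent vectors $(0,v)$ gives $\langle b-c\one,v\rangle=0$ for all $v\in V$. By \eqref{fano}, $P$ is Fano. \qed

\section{Proof of Theorem \ref{shrink}}

By Section 4, $L$ is monotone if and only if $\eta_c=0$ for some $c>0$. Let $X\in T_zL$. We have $2\lambda(X)=\omega(z,X)$, so \eqref{H} gives
\[
\eta_c(X)=\omega(z+cH,X).
\]
As $T_zL$ is Lagrangian, this vanishes for all $X$ exactly when $z+cH\in T_zL$. The vector $H$ is normal, so the last condition reads $z^\perp+cH=0$. \qed

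\end{document}
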